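# A short proof of Perrett's theorem on chromatic roots of minor-closed classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perrett determined the infimum of the non-trivial real chromatic roots for three minor-closed classes of graphs. We give a short, self-contained proof that treats the three classes together. In each case the infimum is the point at which the discriminant of an explicit quadratic changes sign. A few more lines prove Perrett's conjecture describing the minor-closed classes for which the infimum exceeds 32/27.

## 1. Introduction

Graphs are finite and simple, and parallel edges created by a contraction are merged. Let $P(G,t)$ be the chromatic polynomial of $G$. Its real roots other than $0$ and $1$ are called *non-trivial*. For a class $\mathcal G$, let $\omega(\mathcal G)$ be the infimum of the non-trivial roots of its members, or $2$ if there are none.

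A *network* is a graph with an ordered pair of distinct *terminals*. Its other vertices are *inner*. The *series composition* $MN$ identifies the second terminal of $M$ with the first terminal of $N$, and keeps the other two as terminals. The *parallel composition* $M\parallel N$ identifies corresponding terminals. Let $E$ be a single edge, $L=EE$ the path of length two, and $C=L\parallel L$ the 4-cycle. Put

$$H_0=CC\parallel C,\qquad H_1=CE\parallel CE\parallel CE,\qquad H_2=CE\parallel CE\parallel EC .$$

**Theorem 1** (Perrett [6, Theorem 1.4]). *We have $\omega(\mathcal G)=\tau$ in each of the following cases.*

- **(i)** *$\mathcal G$ is the class of $H_0$-minor-free graphs, and $\tau=5/4$.*
- **(ii)** *$\mathcal G$ is the class of $\{H_1,H_2\}$-minor-free graphs, and $\tau\approx1.225$ is the root of $t^4-4t^3+4t^2-4t+4$ in $(1,2)$.*
- **(iii)** *$\mathcal G$ is the class of $\{H_0,H_1,H_2\}$-minor-free graphs, and $\tau\approx1.296$ is the real root of $t^3-2t^2+4t-4$.*

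### Previous work

Replacing an edge by a copy of $C$ is called *double subdivision*. The graphs obtained from $K_3$ by repeating this operation are the *generalised triangles*. Jackson [4] proved that no graph has a chromatic root in $(1,32/27]$, and that roots of generalised triangles approach $32/27$. Dong and Koh [3] proved that, for a minor-closed class, $\omega$ is determined by the generalised triangles in the class.

The only previous proof of Theorem 1 that I know is Perrett's. It starts from the Dong–Koh theorem and then uses:

- a lemma identifying the minor order on generalised triangles with the double-subdivision order (see the remark in Section 7);
- simultaneous inductions on five inequalities for (i), and on six inequalities with three auxiliary constants for (ii);
- statements of Dong and Jackson [2] for the sharpness of (i) and (ii);
- for (iii), a reduction by Whitney switches to Thomassen's theorem on graphs with a Hamiltonian path [8].

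### What is new

The proof in Sections 2–6 assumes none of these results and uses only textbook graph theory. All three lower bounds come from one induction on a single inequality. All three upper bounds come from iterating the function that appears in that induction. The structural reduction that we need is proved in full. Section 7, which is not needed for Theorem 1, proves Conjecture 1.1 of [6].

Several ideas are borrowed. Our weight is the standard effective edge interaction; see Sokal [7]. Invariant sets of weights were used to study the constant $32/27$ by Jackson and Sokal [5] and by Bencs, Huijben and Regts [1]. Lemma 2 is a form of the reduction of Jackson [4] and Dong and Koh [3], proved here with weights. The graphs in Section 6 are variants of the extremal graphs of [2] and [8].

## 2. Weights

It is classical that there are no non-trivial roots below $1$. Indeed, for connected $G$ and $0\ne t<1$, deletion–contraction down to trees gives $(-1)^{|V(G)|-1}P(G,t)/t>0$.

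Fix $t\in(1,2)$ and write

$$s=t-1,\qquad r=2-t=1-s,\qquad Q(G)=(-1)^{|V(G)|}P(G,t).$$

Call $G$ *good* (at $t$) if $Q(G)>0$. A *block* is $K_2$ or a 2-connected graph. The chromatic polynomial of a graph is the product of those of its blocks, times an integer power of $t$. So if all blocks in a minor-closed class are good at $t$, then $t$ is not a root of any member of the class.

Let $N$ be a network with terminals $u,v$ and $n$ inner vertices. Let $a(N)$ be $(-1)^n$ times the number of proper colourings in which the terminals have prescribed equal colours. Define $b(N)$ in the same way with prescribed different colours. These are polynomials in the number of colours, and we evaluate them at $t$. Then

$$Q(N)=t\bigl(a(N)+s\,b(N)\bigr),\qquad Q(N+uv)=ts\,b(N),\qquad Q(N/uv)=-t\,a(N). \tag{1}$$

In the last formula $u$ and $v$ are non-adjacent, and $N/uv$ is obtained by identifying them.

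Both $a$ and $b$ multiply under parallel composition. For a series composition, summing over the colour of the middle vertex gives

$$
\begin{aligned}
a(MN)&=-a(M)a(N)-s\,b(M)b(N),\\
b(MN)&=r\,b(M)b(N)-a(M)b(N)-b(M)a(N).
\end{aligned}
$$

Call $N$ *admissible* if $b(N)>0$, that is, if $N+uv$ is good. Its *weight* is then $w(N)=a(N)/b(N)$. Put

$$f(x,y)=\frac{s+xy}{r-x-y}.$$

On the region $x,y\ge0$, $x+y<r$, this function is positive, symmetric and increasing in each variable.

For admissible networks $M,N$ of weights $x,y$, the formulas above give three rules.

- **(W1)** $M$ is good if and only if $x>-s$.
- **(W2)** $M\parallel N$ is admissible, with weight $xy$.
- **(W3)** $MN$ is admissible if and only if $x+y<r$, and then its weight is $-f(x,y)$.

The edge $E$ is admissible with weight $0$, so $L$ is admissible with weight $-s/r$. This gives a fourth rule.

- **(W4)** $M\parallel L$ is good if and only if $x<r$.

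## 3. Minimal counterexamples

Let $\{u,v\}$ be a 2-cut of a 2-connected graph $G$. A *bridge* at this cut consists of a component of $G-\{u,v\}$, the terminals $u,v$, and the edges joining the component to them.

Since $G$ is 2-connected, both terminals have a neighbour in the component. Also, after any inner vertex of a bridge $B$ is deleted, each remaining vertex is still joined within $B$ to a terminal. It follows that $B+uv$, $B/uv$, and any union of two or more bridges at the cut are blocks. It also follows that any cut vertex of $B$ splits $B$ as a series composition.

A *pair* is the network formed by two bridges at the same 2-cut. A block is *critical* if it is not good, but every block that is a proper minor of it is good.

**Lemma 2.** *Let $G$ be a critical block.*

- **(a)** *$G$ has a 2-cut.*
- **(b)** *The vertices of every 2-cut are non-adjacent, and the cut has exactly three bridges. Each bridge is admissible, has negative weight, and has a cut vertex.*
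- **(c)** *Every bridge is a series composition of two networks, called its* halves*, each of which is an edge or a pair.*

*Proof.* (a) The graphs $K_2$ and $K_3$ are good. So if $G$ has no 2-cut, it is 3-connected. Then $G-e$ and $G/e$ are blocks for any edge $e$, and $Q(G)=Q(G-e)+Q(G/e)>0$, a contradiction.

(b) Let $B_1,\dots,B_k$ be the bridges at a 2-cut $\{u,v\}$. The blocks $B_i+uv$ and $B_i/uv$ are proper minors of $G$, as we see by contracting along a path through another bridge. They are therefore good. By (1), $B_i$ is admissible and $w(B_i)<0$.

Regard $G$ as a network with terminals $u,v$. By (W2) it is admissible. Its weight is $0$ if $uv$ is an edge, and $\prod_i w(B_i)$ otherwise. By (W1) this weight is at most $-s$. Hence $uv$ is not an edge and $k$ is odd, so $k\ge3$.

Put $N=B_1\parallel B_2$ and $R=B_3\parallel\dots\parallel B_k$, and suppose that $R$ is a block. Then $R$ is good, so $w(R)>-s$. Contracting the inner vertices of $B_3$ to one vertex and deleting those of $B_4,\dots,B_k$ gives the block $N\parallel L$. This is a proper minor of $G$, because $R\ne L$. So $0<w(N)<r<1$ by (W4). But then $w(G)=w(N)w(R)>-s$, a contradiction.

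Thus $R$ is not a block, which means that $k=3$ and $B_3$ has a cut vertex. By symmetry, so do $B_1$ and $B_2$.

(c) Split a bridge at $\{u,v\}$ as $MM'$ at a cut vertex $m$, where $M$ has terminals $u,m$. If $M$ is not an edge, then it has inner vertices, so $\{u,m\}$ is a 2-cut and (b) applies to it. Every $u$–$m$ path avoiding the inner vertices of $M$ passes through $v$. Hence exactly one of the three bridges at $\{u,m\}$ lies outside $M$, and $M$ is the union of the other two. The same argument applies to $M'$. ∎

In particular, every pair in a critical block is admissible and has positive weight. It has the form $M_1M_2\parallel M_3M_4$, where each of the four halves $M_i$ is an edge or a smaller pair.

## 4. Three quadratics

To each case of Theorem 1 we attach an operation $F$ on networks, a function $\varphi$ on an interval $I$, and a quadratic $p$.

| Case | $F(N)$ | $\varphi(z)$ | $I$ | $p(z)$ |
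|---|---|---|---|---|
| (i) | $NE\parallel NE$ | $f(z,0)^2$ | $[0,r)$ | $z^2-(1-2s)z+s^2$ |
| (ii) | $NN\parallel L$ | $f(z,z)f(0,0)$ | $[0,r/2)$ | $(1+r)z^2-r^2z+s^2$ |
| (iii) | $NE\parallel L$ | $f(z,0)f(0,0)$ | $[0,r)$ | $rz^2-r^2z+s^2$ |

By (W2) and (W3), if $N$ is admissible with weight $z\in I$, then $F(N)$ is admissible with weight $\varphi(z)$.

**Lemma 3.** *If $t\le\tau$, then $\varphi(c)\le c$ for some $c\in I$. If $t>\tau$, then there is $\delta>0$ such that $\varphi(z)\ge z+\delta$ for all $z\in I$.*

*Proof.* Expanding gives $\varphi(z)-z=\lambda(z)p(z)$, where in the three cases

$$\lambda(z)=\frac{1-z}{(r-z)^2},\qquad \frac1{r(r-2z)},\qquad \frac1{r(r-z)}.$$

In each case $\lambda\ge1$ on $I$. The discriminant of $p$ is

$$
\begin{aligned}
\text{(i)}\quad&1-4s=5-4t,\\
\text{(ii)}\quad&(1-s^2)^2-4s=t^4-4t^3+4t^2-4t+4,\\
\text{(iii)}\quad&r(r^3-4s^2)=-r\,(t^3-2t^2+4t-4).
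\end{aligned}
$$

The expressions $1-4s$, $(1-s^2)^2-4s$ and $r^3-4s^2$ decrease strictly for $s\in(0,1)$. So the discriminant is non-negative exactly when $t\le\tau$.

Let $c$ be the point at which $p$ is least, namely $\frac12-s$, $\frac{r^2}{2(1+r)}$ or $\frac r2$ respectively. If $t\le\tau$, then $c\in I$ and $p(c)\le0$, so $\varphi(c)\le c$. If $t>\tau$, take $\delta=p(c)>0$. ∎

## 5. The lower bound

**Proposition 4.** *If $1<t\le\tau$, then every block in $\mathcal G$ is good.*

*Proof.* Otherwise $\mathcal G$ contains a critical block $G$, to which Lemma 2 applies. By deletions and contractions that keep the terminals distinct, any bridge reduces to $L$, any pair to $C$, and any half to $E$. This has two consequences.

- **(A)** *In cases (i) and (iii), every bridge has a half that is an edge.* Otherwise that bridge reduces to $CC$, and $G$ has the minor $CC\parallel L\parallel L=H_0$.
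- **(B)** *In cases (ii) and (iii), every 2-cut has a bridge equal to $L$.* Otherwise each of its three bridges reduces to $CE$ or $EC$, and $G$ has $H_1$ or $H_2$ as a minor.

The four halves of a smallest pair are edges, so that pair is a copy of $C$. Let $v_1,v_2$ be its inner vertices. Then $G-v_1$ is a pair, and $G=(G-v_1)\parallel L$.

In cases (ii) and (iii), every pair $N\subseteq G-v_1$ has $L$ as one of its own two bridges. This follows from (B) unless the third bridge at its cut is $L$. In that event the third bridge is the path through $v_1$, so the path through $v_2$ is a bridge of $N$.

Take $c$ from Lemma 3. We prove by induction on the size of $N$ that

$$w(N)\le c\qquad\text{for every pair }N\subseteq G-v_1 .$$

The four halves of $N$ are edges or smaller pairs, so their weights $x_1,\dots,x_4$ lie in $[0,c]$. By (W2) and (W3),

$$w(N)=f(x_1,x_2)\,f(x_3,x_4).$$

In cases (i) and (iii), each factor is at most $f(c,0)$, by (A). In case (ii), each factor is at most $f(c,c)$. In cases (ii) and (iii), one factor equals $f(0,0)$, since one bridge of $N$ is $L$. So in every case $w(N)\le\varphi(c)\le c$, which completes the induction.

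In particular, $w(G-v_1)\le c<r$. By (W4), $G$ is good, a contradiction. ∎

Thus no member of $\mathcal G$ has a root in $(1,\tau]$, and $\omega(\mathcal G)\ge\tau$.

## 6. The upper bound

Let $N_0=E$ and $N_{n+1}=F(N_n)$. Replacing the edges of a cycle by blocks gives a block, so every $N_n$ is a block.

**Lemma 5.** *Every $N_n$ belongs to $\mathcal G$.*

*Proof.* In cases (i) and (iii), deleting the first terminal of $N_n$ leaves a tree, by induction on $n$. So some vertex of $N_n$ lies on every cycle, and this property passes to minors. It fails for $H_0$, whose three copies of $C$ have no common vertex. Hence $N_n$ has no $H_0$ minor.

In cases (ii) and (iii), let $O_0=E$, and let $O_{n+1}$ be $O_nO_n\parallel E$ or $O_nE\parallel E$ respectively. Each $O_n$ is outerplanar: by induction it can be drawn with its vertices on a line, its terminals first and last, and its edges as non-crossing arcs above the line. Also, $N_n$ is obtained from $O_n$ by subdividing each edge at most once.

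Both $H_1$ and $H_2$ contain $\Theta=EEE\parallel EEE\parallel EEE$. Since $\Theta$ has maximum degree three, a graph with a $\Theta$ minor contains a subdivision of $\Theta$. So an $H_1$ or $H_2$ minor in $N_n$ would give two vertices joined by three internally disjoint paths of length at least three. These correspond to three such paths of length at least two in $O_n$. They form a subdivision of $K_{2,3}$, which an outerplanar graph cannot contain. ∎

**Proposition 6.** *If $\tau<t<2$, then some block in $\mathcal G$ is not good.*

*Proof.* Suppose that all blocks in $\mathcal G$ are good, and take $\delta$ from Lemma 3. We show by induction that $N_n$ is admissible and that its weight $z_n$ is at least $n\delta$. This holds for $n=0$.

Assume that it holds for $n$. Let $B=N_nN_n$ in case (ii), and $B=N_nE$ otherwise. The block $B\parallel E$ is a minor of $N_{n+1}$, so it lies in $\mathcal G$ and is good. In other words, $B$ is admissible. By (W3), this forces $z_n\in I$. Hence $N_{n+1}$ is admissible, and $z_{n+1}=\varphi(z_n)\ge(n+1)\delta$.

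The induction also shows that every $z_n$ lies in the bounded interval $I$, a contradiction. ∎

**Proof of Theorem 1.** Let $t\in(\tau,2)$. By Proposition 6, some block $G\in\mathcal G$ is not good at $t$. By Proposition 4, $G$ is good at $\tau$. So $P(G,\cdot)$ has a root in $(\tau,t]$. Letting $t$ decrease to $\tau$ gives $\omega(\mathcal G)\le\tau$. Section 5 gave the reverse inequality. ∎

## 7. Perrett's conjecture, and a remark

The same method proves Conjecture 1.1 of [6], for which I know of no earlier proof.

**Theorem 7.** *A minor-closed class $\mathcal G$ has $\omega(\mathcal G)>32/27$ if and only if it does not contain all generalised triangles.*

*Proof.* If $\mathcal G$ contains all generalised triangles, then it has roots approaching $32/27$, by Jackson [4].

Suppose that $\mathcal G$ omits one. Let $D_0=E$ and $D_{j+1}=D_jD_j\parallel D_jD_j$. The graph $D_jD_j\parallel D_j$ is a minor of $D_{j+1}$, and it arises from $K_3$ by $j$ rounds of double subdivision of every edge. So each generalised triangle is a minor of some $D_k$, and we may fix $k$ with $D_k\notin\mathcal G$.

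Put $c=1/9$, $y_0=0$ and $y_{j+1}=f(c,c)f(c,y_j)$. At $s=5/27$ we have $f(c,c)=1/3$, so $y_j<c$ for all $j$ by induction. Since $f$ is continuous and increasing in $s$, there is $s_1>5/27$ such that

$$2c<r\quad\text{and}\quad y_0,\dots,y_k\le c\qquad\text{whenever }0<s\le s_1 .$$

Suppose that $\mathcal G$ contains a critical block $G$ for such an $s$. Give each edge *height* $0$, and give each pair height one more than the least height of its four halves. By induction on $j$, a pair of height at least $j$ reduces to $D_j$. So all heights are less than $k$.

By induction on size, a pair of height $j$ has weight at most $y_j$. Indeed, one of its halves has weight at most $y_{j-1}$, and the other three have weight at most $c$.

As in Section 5, $G=N\parallel L$ for some pair $N$. Since $w(N)\le c<r$, (W4) shows that $G$ is good, a contradiction. Hence $\omega(\mathcal G)\ge1+s_1>32/27$. ∎

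**Remark.** Lemma 2.1 of the arXiv version of [6] asserts that if a generalised triangle $H$ is a minor of another, $G$, then $G$ arises from $H$ by double subdivisions. This fails as stated. Let $M=CC\parallel L$, and take the generalised triangles $G=MM\parallel E$ and $H=M\parallel CC$. Contracting the edge $E$ of $G$ gives $M\parallel M$, which contains $H$. However, $H$ has two vertices of degree at least five, $G$ has only one, and double subdivision never lowers a degree. For Theorem 1, that assertion is needed only to show that the extremal graphs avoid the excluded minors, which Lemma 5 proves directly.
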